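\documentclass[prd,nofootinbib,eqsecnum,11pt]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\newcommand{\calD}{{\cal D}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calZ}{{\cal Z}}
\newcommand{\tg}{\widetilde{\gamma}}

\begin{document}

\title{Maximal frame invariance of curvature perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all local covariant transformations of the metric, with any
finite number of derivatives, that preserve the comoving curvature
perturbation on all scales and to all perturbation orders. They are
$\bar g_{\mu\nu}=\Omega^2(\phi)g_{\mu\nu}+\phi_{(\mu}B_{\nu)}$, with $B_\nu$
an arbitrary local vector. The invariance of this one scalar thus forces that
of the whole spatial metric. The conclusion persists when each frame is put in
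its own transverse gauge, and when invariance is required only of solutions of
$F(\phi)R$ gravity. For all other transformations, with any number of fields,
we bound the change of the curvature and tensor perturbations
non-perturbatively, and we apply the bound to the $\delta N$ formalism.
\end{abstract}

\maketitle

\section{Introduction}

A scalar-tensor theory does not come with a preferred metric. Instead of the
metric $g_{\mu\nu}$ in which the action is first written, one may use another
one built locally from it and from the scalar fields $\phi^I$,
\begin{equation}\label{T}
\bar g_{\mu\nu}=T_{\mu\nu}\left(g;\ \phi^I,\nabla\phi^I,\dots,\nabla^r\phi^I;\
{\rm Riem},\dots,\nabla^{r-2}{\rm Riem}\right).
\end{equation}
The map between the Jordan and Einstein frames is the simplest example.
Disformal transformations~\cite{Bekenstein} contain first derivatives, and
higher derivatives are now used to generate new
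theories~\cite{TMM21,TMM22,Takahashi}. By (\ref{T}) we mean that the
components of $\bar g$ in an oriented orthonormal frame are smooth functions,
the same in every such frame, of the components of the listed tensors. The
order $r$ is finite but arbitrary, and we do not assume invertibility.

To compare inflationary predictions one must know when the two metrics have
the same comoving curvature perturbation $\calR$. For a conformal factor
$\Omega(\phi)$ this was found at linear order in Ref.~\cite{Makino}. Gong,
Hwang, Park, Sasaki and Song~\cite{Gong} established it to all orders, together
with the invariance of $\delta N$ (see also Ref.~\cite{Chiba}). One may add a
term $D(\phi,X)\phi_\mu\phi_\nu$, where $\phi_\mu=\nabla_\mu\phi$ and
$X=\phi^\mu\phi_\mu$~\cite{lineardisformal,WNS,MW,DNS}. If $\Omega$ depends on
$X$, the invariance survives on super-horizon scales in an
attractor~\cite{WNS,MW}. Second derivatives have been studied at linear
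order~\cite{AK,Minamitsuji}, where invariance on all scales can be arranged by
tuning coefficients~\cite{Minamitsuji}; their non-linear effect was left aside
in Ref.~\cite{TMM22}. For general transformations, Bordin {\it et
al.}~\cite{Bordin} argued that late-time correlators are unchanged because the
derivative terms decay, and a similar expectation is stated in
Ref.~\cite{Minamitsuji}. These works give sufficient conditions or treat
particular families. To our knowledge, the set of all transformations that
preserve $\calR$ has not been found.

Here we show that this set consists exactly of the transformations
\begin{equation}\label{class}
\bar g_{\mu\nu}=\Omega^2(\phi)\,g_{\mu\nu}+\phi_{(\mu}B_{\nu)}\,,
\end{equation}
where $B_\nu$ is any local covariant vector. We prove this first
non-perturbatively, for the definition of $\calR$ used in Ref.~\cite{Gong}. We
then prove it to all orders under much weaker hypotheses, with the spatial
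gauge fixed and the field equations imposed. For transformations outside
(\ref{class}), we turn the argument of Ref.~\cite{Bordin} into an inequality
valid for any amplitude of $\calR$ and any number of fields.

We single out a clock field $\phi=\phi^1$ with timelike gradient. Its level
surfaces are labelled by $t$ through $\phi=\phi_0(t)$, where $\phi_0$ belongs
to a flat FLRW background with scale factor $a$, Hubble rate $H$ and
$\dot\phi_0\neq0$. With one field these are the comoving slices. We assume that
they are spacelike in both frames, and write $\calN$, $\gamma_{ij}$ and $K_{ij}$
for the lapse, induced metric and extrinsic curvature. On the background,
isotropy gives $\bar\gamma_{ij}=\Omega_0^2(t)\gamma_{ij}$. We set
$\Omega(\phi_0(t))=\Omega_0(t)$ and
\begin{equation}
q_{ij}=\frac{\gamma_{ij}}{a^2}\,,\qquad
\bar q_{ij}=\frac{\bar\gamma_{ij}}{a^2\Omega_0^2}\,.
\end{equation}
Then (\ref{class}) is equivalent to $\bar q=q$. Indeed, $\phi_{(\mu}B_{\nu)}$
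has no spatial projection. Conversely, if $M=\bar g-\Omega^2g$ has none, then
(\ref{class}) holds with
$B_\nu=2M_{\nu\rho}\phi^\rho/X-\phi_\nu M_{\rho\sigma}\phi^\rho\phi^\sigma/X^2$.
That (\ref{class}) preserves $\calR$ is therefore immediate, by the reasoning of
Refs.~\cite{Gong,WNS}. Our task is the converse: to show that the single
function $\calR$ controls all six components of $q_{ij}$.

\section{Single field case}
\label{sec:single}

We begin with the definition of Ref.~\cite{Gong}. In a periodic box, write
\begin{equation}\label{dec}
\tfrac12(\log q)_{ij}=\calR\,\delta_{ij}+\partial_i\partial_jE
+\partial_{(i}E_{j)}+h_{ij}\,,
\end{equation}
with $E_j$ transverse and $h_{ij}$ transverse and traceless. The spatial
average is divided between $\calR$ and $h_{ij}$. Let $\Delta$ be the flat
Laplacian, and let $\calD s=\partial_i\partial_js_{ij}-\Delta s_{ii}$ be the
linearized scalar curvature of the metric $\delta_{ij}+s_{ij}$. Then
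\begin{equation}\label{Rprop}
\calD\log q=-4\Delta\calR\,,\qquad
\calR[e^{2\omega}q]=\calR[q]+\omega\,.
\end{equation}
The invariance proved in Ref.~\cite{Gong} holds in any spatial coordinates. Its
exact converse is the following.

\medskip\noindent
(A) {\it Let $q$ and $\bar q$ be smooth metrics on a slice. If
$\bar\calR=\calR$ in every system of spatial coordinates, then $\bar q=q$.}
\medskip

To prove this, pick a point and centre on it coordinates in which
$q_{ij}=\delta_{ij}$ and $\bar q_{ij}={\rm diag}(\mu_1,\mu_2,\mu_3)$ at that
point. Near it, make the further change
$x^i\to x^i+\frac16v_i(\kappa\cdot x)^3$, with constant vectors $v$ and
$\kappa$. Both changes, taken orientation preserving, extend to diffeomorphisms
of the box that equal the identity outside a small ball. The second one adds to
$\bar q_{ij}$ the term (no sum)
\begin{equation}
\tfrac12(\kappa\cdot x)^2\left(\mu_iv_i\kappa_j+\mu_jv_j\kappa_i\right)+O(x^3)\,.
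\end{equation}
The derivative of the matrix logarithm at ${\rm diag}(\mu_i)$ multiplies the
$ij$ entry by $c_{ij}=(\ln\mu_i-\ln\mu_j)/(\mu_i-\mu_j)$, or by $1/\mu_i$ if
$\mu_i=\mu_j$. Hence $\calD\log\bar q$ changes at the origin by
\begin{equation}
2\sum_{i,j}\left(\mu_ic_{ij}-1\right)v_i\kappa_i\kappa_j^2\,,
\end{equation}
while $\calD\log q$ does not change. By (\ref{Rprop}) the two quantities are
equal for all $v$ and $\kappa$, so $\mu_ic_{ij}=1$. With $\rho=\mu_i/\mu_j$ this
gives $\ln\rho=1-1/\rho$, whose only solution is $\rho=1$. The point was
arbitrary, so $\bar q=e^{2\omega}q$ everywhere, and (\ref{Rprop}) gives
$\omega=0$.

Statement (A) holds at any amplitude, and for each solution of any theory
separately. Its proof, however, uses the dependence of the non-linear $\calR$ on
the spatial coordinates, which in practice one removes by fixing a gauge. We
now show that the conclusion survives gauge fixing. We say that $q$ is in the
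transverse gauge if
\begin{equation}\label{gauge}
q_{ij}=e^{2\calR}\,\tg_{ij}\,,\qquad
L_{ii}(\tg)=0=\partial_jL_{ij}(\tg)\,.
\end{equation}
The choice $L=\log\tg$ is that of Maldacena~\cite{Maldacena} and agrees with
(\ref{dec}). We allow any smooth symmetric matrix function
$L=\tg-\delta+O\big((\tg-\delta)^2\big)$. There are two natural ways to compare
the frames.

\medskip\noindent
(I) Put $q$ in the transverse gauge, and define $\bar\calR$ in the same
coordinates by $\calD L(e^{-2\bar\calR}\bar q)=0$.

\noindent
(II) Put $q$ and $\bar q$ each in its own transverse gauge, and compare the two
resulting functions.
\medskip

By a perturbative configuration we mean a formal power series in an amplitude
$\lambda$ that starts with the background. On each slice its higher coefficients
lie in the space $\calW$ of finite sums of terms $x^\alpha e^{ik\cdot x}$. The
wave vectors range over a finitely generated additive semigroup $\Lambda$ that
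does not contain zero, and $\Lambda$ may depend on the configuration. Generic
wave vectors generate such a semigroup, and a monomial $x^\alpha$ amounts to a
derivative with respect to $k$. Equality on these configurations therefore means
equality of the usual $n$th-order kernels at generic wave vectors. The Laplacian
is invertible on $\calW$, and the transverse gauge is reached by a unique change
$x\to x+O(\lambda)$, as shown in Appendix~\ref{app:gauge}.

When we impose field equations, they are those of
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\tfrac12F(\phi)R-\tfrac12Z(\phi)X-V(\phi)\right],
\end{equation}
with $F>0$ and $2FZ+3F_{,\phi}^2>0$, so that there is an Einstein frame with a
canonical field. Our main result is the following.

\medskip\noindent
(B) {\it Suppose that under a transformation (\ref{T}) we have
$\bar\calR=\calR$ to all orders, in sense (I) or in sense (II), either for all
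perturbative configurations or for all perturbative solutions of
(\ref{action}). Then $\bar q=q$ to all orders for the same configurations.}
\medskip

Thus $T$ has the form (\ref{class}) to all orders, in the second case up to
terms that vanish on solutions.

For the proof we work on one slice. In coordinates with zero shift, $\bar q$ is
a smooth, spatially covariant function of finitely many spatial derivatives of
$q$ and of further spatial tensors $w$ that vanish on the background. We call
$(q,w)$ the data. Off shell, $w$ consists of $\ln\calN$ and of time derivatives
of $\ln\calN$ and $q$, and it is unconstrained. On shell we may take $g$ to be
the Einstein-frame metric and $\phi$ to be canonical, since this does not change
$q$. The Hamiltonian constraint,
\begin{equation}
\dot\phi_0^2/\calN^2={}^{(3)}\!R+K^2-K_{ij}K^{ij}-2V\,,
\end{equation}
then gives the lapse locally, and the evolution equations eliminate all time
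derivatives. So $w$ is a single tensor $\pi^{ij}$, restricted only by the
momentum constraint:
\begin{equation}\label{mom}
\pi^{ij}=K^{ij}-(K-2H)\gamma^{ij}\,,\qquad D_j\pi^{ij}=0\,.
\end{equation}
Every such pair $(q,\pi)$ generates a perturbative solution. At each order the
evolution is a linear system of ordinary differential equations, and the Bianchi
identity propagates (\ref{mom}) and yields the scalar field equation.

The first step reduces (II) to (I). A short-wavelength conformal ripple marks
the points of the slice, and a transformation of finite order cannot move these
marks. Appendix~\ref{app:gauge} makes this precise and shows that, under the
hypothesis of (B) in sense (II), the two transverse gauges coincide. In both
senses, therefore, all data in the transverse gauge satisfy
\begin{equation}\label{Z}
\calZ\equiv\calD L\left(e^{-2\calR}\bar q\right)=0\,.
\end{equation}
Although $\calR$ is a non-local functional of $q$, the value of $\calZ$ at a
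point depends on only finitely many derivatives of $\calR$, $\tg$ and $w$ there.

The second step adds a constant gradient to $\calR$. Suppose that for some data
$\bar q-q=\lambda^mS+O(\lambda^{m+1})$, with $m\ge1$ and $S_{ij}\in\calW$. We
must show that $S=0$. Consider the special conformal transformation
\begin{equation}
\Phi_b(x)=u^2\left(x-b\,x^2\right),\qquad
u=\left(1-2b\cdot x+b^2x^2\right)^{-1/2},
\end{equation}
for which $\Phi_b^*\delta=u^4\delta$ and $\Delta u=0$. Its inverse $\Phi_{-b}$
obeys $\Phi_{-b}^*\delta=e^{2\omega_b}\delta$, where
$\omega_b=-\ln(1+2b\cdot x+b^2x^2)$. Pull the data back by $\Phi_{-b}$, expand
in $b$, and restore the transverse gauge by a change $x\to x+O(\lambda)$. The
result is a double series in $\lambda$ and $b$ with
\begin{equation}\label{bdata}
\calR_b=\omega_b+O(\lambda)\,,\qquad \tg_b=\delta+O(\lambda)\,,\qquad
w_b=O(\lambda)\,,
\end{equation}
in which all $O(\lambda)$ coefficients lie in $\calW$. By covariance, the
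constraint (\ref{mom}) still holds if it did before, and
$\bar q_b-q_b=\lambda^m\Phi_{-b}^*S+O(\lambda^{m+1})$.

We have added the constant-gradient adiabatic mode of
Refs.~\cite{CNS,HHK}.\footnote{Green and Pajer~\cite{GP} used these symmetries
to argue that the soft theorems fix the late-time curvature perturbation among
its own redefinitions. Our question is different: which redefinitions of the
full metric leave it unchanged at finite time.} This mode is not in $\calW$, so
our hypothesis does not apply to it directly. But Appendix~\ref{app:jets} shows
that, at any given point, plane waves can imitate it to any finite number of
derivatives, on shell as well as off shell. Since $\calZ$ is local, (\ref{Z})
holds for the data (\ref{bdata}). Subtracting $\calD L(\tg_b)=0$ and taking the
coefficient of $\lambda^m$, we obtain
\begin{equation}\label{key}
\calD\left(e^{-2\omega_b}\,\Phi_{-b}^*S\right)=0\qquad\text{for all }b\,.
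\end{equation}

The last step solves (\ref{key}). It says that the scalar curvature of
$e^{-2\omega_b}\Phi_{-b}^*(\delta+\tau S)$ vanishes to first order in $\tau$.
Pulling back by $\Phi_b$, the same is true of $u^4(\delta+\tau S)$. In three
dimensions $R[u^4\gamma]=u^{-5}\left(R[\gamma]u-8\Delta_\gamma u\right)$, and
linearizing this formula gives
\begin{equation}
u\,\calD S+\left(8\partial_iS_{ij}-4\partial_jS_{ii}\right)\partial_ju
+8S_{ij}\,\partial_i\partial_ju=0\,.
\end{equation}
Now insert $u=1+b\cdot x+\frac12\left[3(b\cdot x)^2-b^2x^2\right]+O(b^3)$. The
orders $b^0$, $b^1$ and $b^2$ give in turn
\begin{equation}
\calD S=0\,,\qquad 2\partial_iS_{ij}=\partial_jS_{ii}\,,\qquad
S_{ij}\left(3b_ib_j-b^2\delta_{ij}\right)=0\,.
\end{equation}
The third equation forces $S_{ij}=f\delta_{ij}$, and the second then gives
$\partial_jf=0$. As $\calW$ contains no non-zero constant, $S=0$. This proves
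(B).

As an application, take the family of Ref.~\cite{Minamitsuji}, with
$\phi_{\mu\nu}=\nabla_\mu\phi_\nu$ and $X_\mu=\nabla_\mu X$:
\begin{equation}
\bar g_{\mu\nu}=\calF_0g_{\mu\nu}+\calF_1\phi_\mu\phi_\nu+\calF_2\phi_{\mu\nu}
+\calF_3\phi_{(\mu}X_{\nu)}+\calF_4X_\mu X_\nu
+\calF_5\phi_{\mu\rho}\phi^\rho{}_\nu\,.
\end{equation}
It contains the transformations of Refs.~\cite{TMM21,TMM22,AK}. Its spatial
projection is a combination of $\gamma_{ij}$, $K_{ij}$, $K_{ik}K^k{}_j$ and
$X_iX_j$. These tensors are linearly independent when $K_{ij}$ has distinct
eigenvalues and $X_i$ is not zero or an eigenvector, which is the generic case.
By (A), exact off-shell invariance therefore holds if and only if
$\calF_0=\calF_0(\phi)$ and $\calF_2=\calF_4=\calF_5=0$. Only $\calF_1$ and
$\calF_3$ remain arbitrary.

The classification cannot be seen at linear order. Consider
\begin{equation}\label{schouten}
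\bar g_{\mu\nu}=g_{\mu\nu}+\ell^2\left({}^{(3)}\!R_{\mu\nu}
-\tfrac14{}^{(3)}\!R\,\gamma_{\mu\nu}\right),
\end{equation}
with $\ell$ a constant length. By the linearized Bianchi identity, $\calD$
annihilates the added term at first order, so the linear $\calR$ is invariant on
all scales. Yet for $q_{ij}=e^{2\zeta(x^1)}\delta_{ij}$ we have
$\bar q_{22}=\bar q_{33}=e^{2\zeta}-\ell^2\zeta'^2/(2a^2)$, and (\ref{Rprop})
gives
\begin{equation}\label{example}
\bar\calR-\calR=\frac12\ln\left(1-\frac{\ell^2\zeta'^2}{2a^2e^{2\zeta}}\right)
+\text{constant}\,.
\end{equation}

\section{Multi-field case}
\label{sec:multi}

We now allow several fields, and replace (\ref{action}) by
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12F(\phi^K)R
-\tfrac12G_{IJ}(\phi^K)\nabla^\mu\phi^I\nabla_\mu\phi^J-V(\phi^K)\right],
\end{equation}
with $F>0$ and a positive Einstein-frame field metric. Statement (A) does not
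refer to the field content, and (B) extends as follows. Off shell, the new
fields only enlarge $w$. On shell, we define $\pi^{ij}$ and $D_i$ in the
Einstein frame, and add to $w$ the perturbations of the fields $\phi^J$ with
$J\neq1$ and of their momenta $\Pi_J$ per unit volume. The Hamiltonian
constraint fixes $\Pi_1$, and hence the lapse, because its derivative with
respect to $\Pi_1$ is proportional to $\dot\phi_0\neq0$. The momentum constraint
acquires an $O(\lambda)$ source proportional to $\Pi_JD^i\phi^J$. This source
contains neither $\pi^{ij}$ nor derivatives of $q$, so the arguments of
Appendices~\ref{app:gauge} and~\ref{app:jets} are unchanged.

Exact invariance on uniform-$\phi$ slices thus again requires (\ref{class}),
with $\Omega$ a function of the clock alone. In particular, any other dependence
of the conformal factor spoils the invariance, and no added term can repair this
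unless it cancels that dependence in the spatial metric.

For transformations outside (\ref{class}), the remaining question is how large
the change can be. We measure the distortion of the slice by the matrix
$\Sigma=\log\big(q^{-1/2}\bar q\,q^{-1/2}\big)$. We measure the local departure
from the background by
\begin{equation}
U=\left(\ln\calN,\ \phi^I-\phi^I_0(t),\ K_{\mu\nu}-H\gamma_{\mu\nu},\
{}^{(3)}\!R_{\mu\nu}\right),\qquad
\calU=\sum_{j\le r}\left|\nabla^jU\right|.
\end{equation}
Here $|\cdot|$ is the Euclidean norm of the components in an orthonormal frame
adapted to the slices, in any fixed units. Let $\|\cdot\|$ be the root mean
square over the box, and let $\calR$ and $h_{ij}$ be defined by (\ref{dec}).

\medskip\noindent
(C) {\it For any smooth configuration and any function $\omega$,}
\begin{equation}\label{bound}
8\left\|\bar\calR-\calR-\omega\right\|^2+4\left\|\bar h-h\right\|^2
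\le\left\|\Sigma-2\omega\,{\bm 1}\right\|^2 .
\end{equation}
{\it Moreover $|\Sigma|\le C\,\calU$ wherever $\calU\le c$. The positive
constants $C$ and $c$ depend only on $T$, the background and $t$.}
\medskip

The second assertion is derived in Appendix~\ref{app:U}. For the first we use
the exponential metric increasing property~\cite{Bhatia}: positive definite
matrices satisfy
$|\log A'-\log A|\le\big|\log\big(A^{-1/2}A'A^{-1/2}\big)\big|$ in the
Hilbert--Schmidt norm. With $A=e^{2\omega}q$ and $A'=\bar q$, it shows that
$Y=\frac12(\log\bar q-\log q)-\omega{\bm 1}$ obeys
$|Y|\le\frac12|\Sigma-2\omega{\bm 1}|$ pointwise. By (\ref{dec}), each Fourier
mode of $Y$ with $k\neq0$ is the sum of
$(\bar\calR-\calR-\omega)(\delta_{ij}-\hat k_i\hat k_j)$, of
$\bar h_{ij}-h_{ij}$, and of a term $\hat k_{(i}y_{j)}$. These three pieces are
orthogonal, so its squared norm is at least
$2|\bar\calR-\calR-\omega|^2+|\bar h-h|^2$. For $k=0$ the same holds with $3$ in
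place of $2$. Summing over modes gives (\ref{bound}).

The constants in (\ref{bound}) are optimal. With $q=\delta$ and $\omega=0$,
equality holds for $\bar q={\rm diag}(1,e^{2f},e^{2f})$, where $f(x^1)$ has zero
mean, and also for $\bar q=e^{2\bar h}$. No smallness of $\calR$ or $h_{ij}$ is
needed, and no gradient expansion has been made.

On an adiabatic attractor, the growing-mode solution of the expansion in
$\epsilon=k/(aH)$ has $U=O(\epsilon^2)$, together with its
derivatives~\cite{LMS,Takamizu}. Statement (C) with $\omega=0$ then shows that
every transformation (\ref{T}) changes $\calR$ and $h_{ij}$ by at most
$O(\epsilon^2)$. This confirms the expectation of Ref.~\cite{Minamitsuji}
non-linearly, and (\ref{example}) shows that the order $\epsilon^2$ is attained.
The change tends to zero at late times provided that $\calU\le c$ and that $C$
grows more slowly than $\calU$ decays. A proviso of this kind already appears in
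Refs.~\cite{MW,Bordin}.

Finally we turn to the $\delta N$ formalism~\cite{deltaN,LMS}, without assuming
adiabaticity. As usual, we take each Hubble patch to be a flat FLRW universe at
zeroth order in $\epsilon$. The arguments of $T$ are then isotropic. So $\bar g$
is also FLRW in each patch, with the same comoving worldlines, and its scale
factor is that of $g$ times some $\Omega_0e^{\omega(t,x)}$. Hence
$\Sigma=2\omega{\bm 1}$, and (\ref{bound}) gives $\bar\calR=\calR+\omega$ and
$\bar h=h$.

The local scale factors are $ae^{\calR}$ and $a\Omega_0e^{\bar\calR}$. In each
frame we count $e$-folds from that frame's own flat slice, on which its local
scale factor is uniform; we assume that both slices exist. We stop at a common
uniform-$\phi$ slice $t_e$. Then $\delta N=\calR(t_e)$ and
$\delta\bar N=\bar\calR(t_e)$, so that
\begin{equation}\label{deltaN}
\delta\bar N-\delta N=\omega(t_e,x)\,.
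\end{equation}
If all patches are in the background state at $t_e$, the right-hand side
vanishes for every $T$, however non-adiabatic the earlier evolution was.
Conversely, suppose that it vanishes for every $T$. Choosing $\bar g=e^{2f}g$,
with $f$ any local scalar, shows that $f$ takes its background value in every
patch. This applies to the fields, to the expansion rate, and to all their
proper-time derivatives. The adiabatic limit on the final slice is therefore
necessary and sufficient for $\delta N$ to be the same in all frames (\ref{T}).
For conformal factors $\Omega(\phi^I)$, its sufficiency is due to
Ref.~\cite{Gong}; see also Ref.~\cite{WMS}.

\section{Summary}

Among local covariant transformations of any finite order, those that preserve
the comoving curvature perturbation on all scales are exactly (\ref{class}).
They change the lapse and the shift, and they rescale the spatial metric by a
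function of time. Any transformation that changes the gravitational waves on
these slices must therefore also change $\calR$ at some order. This holds
non-perturbatively in any theory for the definition of Ref.~\cite{Gong}. It holds
to all orders in the transverse gauge, both off shell and on the solutions of
single- and multi-field $F(\phi^K)R$ gravity.

For all other transformations, the change is controlled by (\ref{bound}), and
the transformation of $\delta N$ is given by (\ref{deltaN}). Throughout, we have
kept the scalar fields fixed and assumed that the clock defines spacelike slices.
We have not treated the gauge-fixed, on-shell problem in theories with a
different constraint structure, such as general Horndeski gravity.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Transverse gauges of the two frames}
\label{app:gauge}

We first construct the gauge (\ref{gauge}). We seek a map $\varphi(x)=x+O(\lambda)$
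and a function $\calR$ such that $L(e^{-2\calR}\varphi^*q)$ is transverse and
traceless. Let $\eta^i$ and $\varrho$ be the coefficients of $\varphi$ and
$\calR$ at a given order. The condition at that order is that
$2\partial_{(i}\eta_{j)}-2\varrho\,\delta_{ij}+s_{ij}$ be transverse and
traceless, where $s_{ij}\in\calW$ is known from $q$ and from lower orders. Its
unique solution in $\calW$ is
\begin{equation}\label{solve}
\varrho=-\tfrac14\Delta^{-1}\calD s\,,\qquad
\eta_i=\Delta^{-1}\left(\tfrac12\partial_is_{jj}-\partial_js_{ij}
-\partial_i\varrho\right).
\end{equation}
The first formula alone determines $\bar\calR$ in sense (I). The same recursion,
run in both $\lambda$ and $b$, produces (\ref{bdata}), because $\omega_b$
vanishes at $b=0$ and has polynomial coefficients.

Now assume the hypothesis of (B) in sense (II). For given data, choose
coordinates in which $\bar q$ is in the transverse gauge. Let
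$\varphi(x)=x+\xi(x)$ be the map that puts $q$ in that gauge. We show that
$\xi=0$.

Deform the data by
\begin{equation}
q\to\exp\left(2\lambda\mu\,e^{ip\cdot x}\right)q\,.
\end{equation}
For all but countably many $p$, adding $p$ to $\Lambda$ gives a semigroup that
still avoids zero. Off shell we leave $w$ unchanged. On shell we restore the
momentum constraint by adding $2\partial_{(i}W_{j)}$ to $\pi^{ij}$. At each order
this requires $\Delta W_i+\partial_i\partial_jW_j=f_i$ with $f_i$ known, which is
solved by
\begin{equation}\label{W}
W_i=\Delta^{-1}\left(f_i-\tfrac12\partial_i\Delta^{-1}\partial_jf_j\right).
\end{equation}
All coefficients are polynomials in $\mu$, and we write $\delta$ for the
derivative at $\mu=0$. The deformation is conformal, so the same $\varphi$ still
puts $q$ in the transverse gauge. Therefore
\begin{equation}\label{dR}
\delta\calR=\lambda\,e^{ip\cdot\varphi(x)}
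=\lambda\,e^{ip\cdot x}\,e^{ip\cdot\xi}\,.
\end{equation}

We say that a series has degree $d$ if, at every order in $\lambda$, it is a
finite sum of terms $c(p)\,x^\alpha e^{i(k+p)\cdot x}$ with $c(p)=O(|p|^d)$ at
large $p$. Multiplication by a $p$-independent series preserves the degree, a
derivative raises it by at most one, and $\Delta^{-1}$ lowers it by two.

The variation $\delta q$ has degree $0$. So does $\delta w$: on shell, by
induction on the order, $\delta f_i$ has degree $1$ and (\ref{W}) gives
$\delta W_i$ degree $-1$. Hence $\delta\bar q$ has degree $d$, where $d$ is the
finite number of spatial derivatives of the data that appear in $\bar q$.

To find $\delta\bar\calR$, we linearize the gauge conditions about $\bar q$,
which already satisfies them. If $\eta$ is the variation of the gauge-fixing
map, the variation of $\bar\tg=e^{-2\bar\calR}\bar q$ is
\begin{equation}
e^{-2\bar\calR}\left(\delta\bar q+{\cal L}_\eta\bar q\right)
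-2\,\delta\bar\calR\;\bar\tg\,.
\end{equation}
At each order we are back to (\ref{solve}). The source $s_{ij}$ is now linear in
$\delta\bar q$ and in the lower orders of $\eta$, $\partial\eta$ and
$\delta\bar\calR$, with $p$-independent coefficients. By induction,
$\delta\bar\calR$ has degree $d$ and $\eta$ has degree $d-1$.

Suppose that $\xi=\lambda^n\xi_n+\cdots$ with $\xi_n\neq0$. The coefficient of
$\lambda^{jn+1}$ in (\ref{dR}) is $e^{ip\cdot x}$ times a polynomial in $p$ with
leading term $(ip\cdot\xi_n)^j/j!$. For $j>d$ this contradicts
$\delta\calR=\delta\bar\calR$. Hence $\xi=0$, and by uniqueness the two
transverse gauges coincide. In these common coordinates $e^{-2\calR}\bar q$
satisfies the conditions in (\ref{gauge}), which imply (\ref{Z}).

\section{Gradient mode from plane waves}
\label{app:jets}

We show that (\ref{Z}) holds for the data (\ref{bdata}). Fix a point $x_0$, and
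let $n_*$ be the highest number of derivatives of $\calR$, $\tg$ and $w$ that
appear in $\calZ$. Put $b=\lambda\beta$, so that the data become a single series
in $\lambda$. The only coefficients of $\calR_b$, $\tg_b$ and $w_b$ outside
$\calW$ are the polynomials coming from $\omega_b$.

Choose wave vectors $k^{(0)},\dots,k^{(3)}$ with $k^{(i)}_i=0$ for $i=1,2,3$ (no
sum). A generic such choice, added to $\Lambda$, gives a semigroup that avoids
zero. Replace each coefficient of $\omega_b$ by a polynomial times
$e^{ik^{(0)}\cdot x}$ that has the same derivatives at $x_0$ up to order $n_*$.
The new data have all their coefficients in $\calW$. They are still in the
transverse gauge, since its conditions involve only $\tg$. Off shell nothing
more is needed.

On shell we must restore the momentum constraint. At order $\lambda^n$ it reads
$\partial_j\pi^{ij}_{(n)}=f^i_{(n)}$, where $f^i_{(n)}$ is built from lower
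orders of $\pi$, $q$ and $\partial q$. Suppose that we have corrected the lower
orders of $\pi$ without altering their derivatives at $x_0$ up to order $n_*$.
The resulting change $e^i$ of $f^i_{(n)}$ lies in $\calW$, and its derivatives at
$x_0$ vanish up to order $n_*-1$.

Each $\partial_i$ maps $\calW$ onto itself, so we can add to $\pi^{ij}_{(n)}$ a
diagonal tensor $\sigma^{ij}\in\calW$ with $\partial_i\sigma^{ii}=e^i$ (no sum).
We are free to subtract from $\sigma^{ii}$ any function
$P\,e^{ik^{(i)}\cdot x}$, where the polynomial $P$ does not depend on $x^i$. We
choose $P$ to cancel the value of $\sigma^{ii}$ at $x_0$ and its derivatives
there, up to order $n_*$, in the two directions transverse to $x^i$. The
remaining derivatives up to that order vanish by the equation itself. This
completes the induction.

The new data form a perturbative configuration, or solution, so they satisfy
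(\ref{Z}). They have the same $\calZ(x_0)$ as the data (\ref{bdata}) with
$b=\lambda\beta$. Since $x_0$ and $\beta$ are arbitrary, every coefficient of the
double series of $\calZ$ in $\lambda$ and $b$ vanishes.

\section{Distortion of the slices}
\label{app:U}

We may assume $r\ge2$. Let $n_\mu$ be the unit normal to the slices. Call a
tensor regular of order $j$ if it is a sum of contracted products of $g$, $n$ and
$U,\nabla U,\dots,\nabla^jU$, with coefficients that are smooth functions of $t$
and $\ln\calN$. Since
\begin{equation}
\nabla_\mu t=-\frac{n_\mu}{\calN}\,,\qquad
\nabla_\mu n_\nu=K_{\mu\nu}-n_\mu\gamma_\nu{}^\rho\,\nabla_\rho\ln\calN\,,
\end{equation}
the derivative of a regular tensor of order $j$ is regular of order $j+1$. The
fields $\phi^I$ are regular of order $0$. The Riemann tensor is regular of order
$2$, by the Gauss, Codazzi and Ricci equations and because the Ricci tensor of a
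three-dimensional slice determines its full curvature.

All arguments of $T$ in (\ref{T}) are therefore regular of order $r$. In an
adapted orthonormal frame, the components $\Omega_0^{-2}\bar\gamma_{ab}$ are then
a smooth function of $t$ and of the components of $U,\dots,\nabla^rU$. When these
components vanish, the function takes its background value $\delta_{ab}$. The
matrix $\Omega_0^{-2}\bar\gamma_{ab}$ has the same eigenvalues as $e^\Sigma$.
Applying the mean value theorem to its logarithm gives $|\Sigma|\le C\,\calU$ for
$\calU\le c$, with constants that depend only on $T$, the background and $t$.

\begin{thebibliography}{99}

\bibitem{Bekenstein}
J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 48}, 3641 (1993).

\bibitem{TMM21}
K.~Takahashi, H.~Motohashi and M.~Minamitsuji, arXiv:2111.11634.

\bibitem{TMM22}
K.~Takahashi, M.~Minamitsuji and H.~Motohashi, arXiv:2209.02176.

\bibitem{Takahashi}
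K.~Takahashi, arXiv:2307.08814.

\bibitem{Makino}
N.~Makino and M.~Sasaki, Prog.\ Theor.\ Phys.\ {\bf 86}, 103 (1991).

\bibitem{Gong}
J.-O.~Gong, J.-c.~Hwang, W.~I.~Park, M.~Sasaki and Y.-S.~Song,
JCAP {\bf 1109}, 023 (2011), arXiv:1107.1840.

\bibitem{Chiba}
T.~Chiba and M.~Yamaguchi, JCAP {\bf 0810}, 021 (2008).

\bibitem{lineardisformal}
M.~Minamitsuji, Phys.\ Lett.\ B {\bf 737}, 139 (2014), arXiv:1409.1566;
S.~Tsujikawa, JCAP {\bf 1504}, 043 (2015), arXiv:1412.6210.

\bibitem{WNS}
Y.~Watanabe, A.~Naruko and M.~Sasaki, arXiv:1504.00672.

\bibitem{MW}
H.~Motohashi and J.~White, arXiv:1504.00846.

\bibitem{DNS}
G.~Dom\`enech, A.~Naruko and M.~Sasaki, arXiv:1505.00174.

\bibitem{AK}
A.~L.~Alinea and T.~Kubota, arXiv:2005.12747.

\bibitem{Minamitsuji}
M.~Minamitsuji, arXiv:2104.03662.

\bibitem{Bordin}
L.~Bordin, G.~Cabass, P.~Creminelli and F.~Vernizzi, arXiv:1706.03758.

\bibitem{Maldacena}
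J.~M.~Maldacena, JHEP {\bf 0305}, 013 (2003).

\bibitem{CNS}
P.~Creminelli, J.~Nore\~na and M.~Simonovi\'c, arXiv:1203.4595.

\bibitem{HHK}
K.~Hinterbichler, L.~Hui and J.~Khoury, arXiv:1203.6351.

\bibitem{GP}
D.~Green and E.~Pajer, arXiv:2004.09587.

\bibitem{Bhatia}
R.~Bhatia, Linear Algebra Appl.\ {\bf 375}, 211 (2003).

\bibitem{LMS}
D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, JCAP {\bf 0505}, 004 (2005).

\bibitem{Takamizu}
Y.-i.~Takamizu, S.~Mukohyama, M.~Sasaki and Y.~Tanaka,
JCAP {\bf 1006}, 019 (2010).

\bibitem{deltaN}
A.~A.~Starobinsky, JETP Lett.\ {\bf 42}, 152 (1985);
M.~Sasaki and E.~D.~Stewart, Prog.\ Theor.\ Phys.\ {\bf 95}, 71 (1996).

\bibitem{WMS}
J.~White, M.~Minamitsuji and M.~Sasaki, JCAP {\bf 1309}, 015 (2013).

\end{thebibliography}

\end{document}
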